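\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\title{A classification of the hidden symmetries generated by\\ spin-$\frac12$ scalene Yang--Baxter triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Padmanabhan, Maity and Korepin found a scalene Yang--Baxter triple of $4\times4$ matrices that produces a hidden symmetry of a spin chain violating the Reshetikhin condition. They asked for triples that produce an extensive family of independent charges. We treat all $4\times4$ triples with a regular middle matrix and an intertwiner invertible at the regular point, with no ansatz and no Hermiticity assumption. We prove a dichotomy. Either the Hamiltonian lies in one of three complexified families ($XYZ$, $XXZ$, $XY$), all of which satisfy the Reshetikhin condition, or the cross-commuting transfer matrix is a sum of two product operators or a shifted Ising circuit. For a Hamiltonian outside the three families, all such transfer matrices together generate an algebra whose dimension is polynomial in the chain length. The question therefore has a negative answer in the $4\times4$ setting in which it arose. We realize the Ising alternative by an explicit triple for a Hermitian chain that violates the Reshetikhin condition.
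\end{abstract}

\section{Introduction}

A regular solution of the Yang--Baxter equation (YBE) yields commuting transfer matrices and a hierarchy of local charges \cite{Baxter}. Conservation of the first charge beyond the Hamiltonian is the Reshetikhin condition, a long-standing test of integrability \cite{GM}. In difference form it is now known to imply the whole hierarchy \cite{Hokkyo} and, under standard assumptions, the existence of an $R$-matrix \cite{SSI}. For spin $\frac12$, the $4\times4$ solutions of the YBE have been classified \cite{dLPR,CdL,dLP}, as have the local charges of Hermitian chains with symmetric couplings \cite{YCS}.

The scalene equation
\begin{equation}
A_{12}B_{13}C_{23}=C_{23}B_{13}A_{12}
\label{eq:scalene}
\end{equation}
lies outside these classifications, since its three matrices are unrelated and the operators it conserves need not be local. Hietarinta and Viallet studied it within five-, six- and eight-vertex ans\"atze \cite{HV}, and set-theoretic solutions appear in \cite{KK}. Padmanabhan, Maity and Korepin \cite{PMK} observed that for regular $B$ the transfer matrix $\tau_C$ is a symmetry of the Hamiltonian derived from $B$, even when the Reshetikhin condition fails. In their example $\tau_C$ is a polynomial in one staggered nilpotent operator. They left open whether a better triple could give extensively many independent charges, and with them a form of integrability beyond the YBE.

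We settle this question for $4\times4$ triples by determining what $\tau_C$ can be. Outside three standard families of Hamiltonians it has one of three explicit forms (Theorem~\ref{thm:main}). All these operators together are too few to contain an extensive family (Theorem~\ref{thm:poly}). The example of \cite{PMK} has one of the three forms. Another form generates a two-site charge, and we construct a triple that realizes it.

The proof starts from the first-order part of \eqref{eq:scalene}, which is Sutherland's equation \cite{Sutherland}. That equation has recently been used to construct matrix product symmetries of given Heisenberg chains \cite{FGVV,Yashin} and has been studied for general tensor networks \cite{GMSV}. Here both the Hamiltonian and the matrix $C$ are unknown. The classical isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$ turns the problem into three-dimensional vector algebra.

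Sec.~\ref{sec:setup} fixes the setting, and Sec.~\ref{sec:resh} shows that the standard families satisfy the Reshetikhin condition. Sec.~\ref{sec:class} contains the two theorems, Sec.~\ref{sec:example} the Hermitian triple, and Sec.~\ref{sec:disc} a discussion of scope. The case analysis is carried out in Appendices~\ref{app:cases} and~\ref{app:axis}.

\section{Regular scalene triples and their Hamiltonians}
\label{sec:setup}

Let $A(b),B(b),C(b)$ be $4\times4$ matrices that satisfy \eqref{eq:scalene} near $b=0$ and are differentiable at $b=0$. Any further parameters are held fixed. We call the triple \emph{regular} if $B(0)=P$, the permutation, and $A(0)$ is invertible. Triples in which $C$ serves as the intertwiner reduce to this case on exchanging spaces $1$ and $3$.

On a periodic chain of length $L$ put $\tau_C(b)=\tr_a C_{aL}(b)\cdots C_{a1}(b)$, and define $\tau_B(b)$ likewise. As shown in \cite{PMK}, invertibility of $A$ gives $[\tau_B(b),\tau_C(b)]=0$. We have $\tau_B(b)=\cT(1+bH+o(b))$, where $\cT$ is the shift and
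\[
H=\sum_jh_{j,j+1},\qquad h=PB'(0).
\]
Since $\tau_C(b)$ commutes with $\cT$, it follows that $[H,\tau_C(0)]=0$. From now on $\tau_C$ means $\tau_C(0)$. Up to a constant,
\begin{equation}
H=\sum_j\Big(\sum_{\mu,\nu}J_{\mu\nu}\sigma_j^\mu\sigma_{j+1}^\nu+m\cdot\sigma_j\Big),
\label{eq:H}
\end{equation}
where $J$ is an arbitrary complex $3\times3$ matrix and $m\in\CC^3$.

The dot product on $\CC^3$ is bilinear, and $x$ is \emph{null} if $x\cdot x=0$. We write $x\parallel y$ if $x$ is a multiple of $y$, possibly zero. The matrices $[a]$ and $\cof M=(\adj M)^T$ are defined by
\[
[a]x=a\times x,\qquad \cof(M)(x\times y)=Mx\times My .
\]
For $a\ne0$ the eigenspaces of $[a]$ are lines, and its commutant is spanned by $1,[a],aa^T$. We also use $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

We call $H$ \emph{standard} if one of the following holds.
\begin{itemize}
\item[(S1)] $J=J^T$ and $m=0$.
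\item[(S2)] For some $a\neq0$, $J$ commutes with $[a]$ and $m\parallel a$.
\item[(S3)] For some $a\ne0$, $Ja=J^Ta=0$ and $m\parallel a$.
\end{itemize}
For real couplings these are the $XYZ$ chain, and the $XXZ$ and $XY$ chains with a field and a Dzyaloshinskii--Moriya term along the axis $a$. In the complex case $a$ may be null.

We call $\tau_C$ \emph{elementary} if it has one of the following forms for all $L\geq3$, with $2\times2$ matrices $g,g_1,g_2$ independent of $L$.
\begin{itemize}
\item[(T1)] $g_1^{\otimes L}+g_2^{\otimes L}$, where each $g_i$ is invertible or zero.
\item[(T2)] $(g_1\otimes g_2)^{\otimes L/2}+(g_2\otimes g_1)^{\otimes L/2}$ for even $L$ and $0$ for odd $L$, where the $g_i$ are invertible.
\item[(T3)] $g^{\otimes L}\,\cT\,e^{\theta N_s}$, where $N_s=\sum_j(s\cdot\sigma_j)(s\cdot\sigma_{j+1})$, $g$ is invertible and $g(s\cdot\sigma)g^{-1}\parallel s\cdot\sigma$.
\end{itemize}

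The matrix of \cite{PMK} is $C_{aj}=Z_a(1+n_a\sigma_j^+)$ with $n=x\sigma^+-y\sigma^-$. For $xy\neq0$, $Z$ exchanges the two eigenlines of $n$. So $\tau_C$ has the form (T2) with $g_{1,2}=\exp(\pm\ii\sqrt{xy}\,\sigma^+)$, which gives their cosine formula for every even $L$.

\section{The Reshetikhin condition for the standard chains}
\label{sec:resh}

A Hamiltonian obtained from a regular $R$-matrix satisfies
\begin{equation}
\Big[H,\ \sum_j\big([h_{j,j+1},h_{j+1,j+2}]+f_{j,j+1}\big)\Big]=0\quad\text{for all large }L
\label{eq:resh}
\end{equation}
with some two-site operator $f$ \cite{GM,Boost}. In difference form $f=0$. In non-difference form $f$ is, up to sign, the derivative of $h$ in the spectral parameter. The test in \cite{PMK} takes $f\parallel h$. To exclude every $R$-matrix one must allow every $f$, and we say that $H$ \emph{violates the Reshetikhin condition} if no $f$ solves \eqref{eq:resh}.

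\begin{proposition}
\label{prop:resh}
Every standard Hamiltonian satisfies \eqref{eq:resh} for some $f$.
\end{proposition}

\begin{proof}
Let $S_J$ be the sum of commutators in \eqref{eq:resh} with only the coupling term of \eqref{eq:H} retained. The omitted terms act on at most two sites and can be absorbed in $f$.

For the real $XYZ$ chain $S_J$ is the conserved energy current \cite{GM}. The identity $[H,S_J]=0$ is polynomial in $J$, so it extends from real to complex symmetric $J$. This proves (S1).

In (S2) with real parameters, a position-dependent rotation about $a$ turns the coupling into an $XXZ$ coupling and preserves the local cancellations. So the coupling term commutes with $S_J$. This again extends polynomially to complex parameters. The field commutes with every bond coupling, and hence with $S_J$.

For (S3) first take $a=e_3$ and $m=te_3$, and regard $J$ as a $2\times2$ matrix. Put $M=\sum_jZ_j$ and
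\[
\cE_r(K)=\sum_j\sum_{\mu,\nu=1}^2K_{\mu\nu}\,\sigma_j^\mu Z_{j+1}\cdots Z_{j+r-1}\sigma^\nu_{j+r}.
\]
Then $H=\cE_1(J)+tM$ and $S_J=2\ii\,\cE_2(J\epsilon J)$. The Pauli algebra gives
\begin{align*}
[M,\cE_r(K)]&=2\ii\,\cE_r([K,\epsilon]),\\
[\cE_1(J),\cE_1(K)]&=2\ii\,\cE_2(J\epsilon K-K\epsilon J)+2\ii\tr(J^T\epsilon K+J\epsilon K^T)\,M,\\
[\cE_1(J),\cE_2(K)]&=2\ii\,\cE_3(J\epsilon K-K\epsilon J)+2\ii\,\cE_1(\epsilon J^TK-KJ^T\epsilon).
\end{align*}
Since $\epsilon J^TJ-JJ^T\epsilon=(\tr J)[\epsilon,J]$, both $\cE_2(\epsilon)$ and $\cE_2(J)-(\tr J)M-t\cE_1(1)$ commute with $H$. Moreover $J\epsilon J=(\det J)\epsilon-(J_{12}-J_{21})J$. With $D_\rho=\frac12\sum_{\mu,\nu}\varepsilon_{\mu\nu\rho}J_{\mu\nu}$, it follows that
\[
S_J+4\ii\sum_j\big((\tr J)\,D\cdot\sigma_j+(D\cdot m)\,\sigma_j\cdot\sigma_{j+1}-(D\cdot\sigma_j)(m\cdot\sigma_{j+1})\big)
\]
is conserved. This expression is covariant under $SO(3,\CC)$, which covers every non-null $a$. It is polynomial in $(J,m)$, which covers null $a$ by a limit.
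\end{proof}

\section{Cross-commutativity and the classification of hidden symmetries}
\label{sec:class}

\subsection{Reduction to an orthogonal matrix}

Write $\langle M\rangle=\sum M_{\mu\nu}\sigma^\mu\otimes\sigma^\nu$, with the auxiliary space as the first factor. The map
\begin{equation}
x\cdot\sigma\otimes1+1\otimes y\cdot\sigma+\langle M\rangle\ \longmapsto\ 2\ii\begin{pmatrix}[x]&M\\-M^T&[y]\end{pmatrix}
\label{eq:iso}
\end{equation}
is a Lie algebra isomorphism $\mathfrak{sl}_4\to\mathfrak{so}_6$. Conjugation by an invertible $C$ becomes conjugation by a matrix
\[
O=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in SO(6,\CC),
\]
determined up to sign. In particular,
\begin{equation}
C(1\otimes x\cdot\sigma)C^{-1}=(\cof(\beta)x)\cdot\sigma\otimes1+1\otimes(\cof(\delta)x)\cdot\sigma+\langle\beta[x]\delta^T\rangle .
\label{eq:Ad}
\end{equation}
The same formula holds for $C^{-1}$ with $(\beta,\delta)$ replaced by $(\gamma^T,\delta^T)$.

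\begin{proposition}
\label{prop:red}
For a regular triple, either $\tau_C$ has the form {\rm(T1)}, or $C(0)$ is invertible and its matrix $O$ satisfies
\begin{align}
\cof(\delta)J&=J\cof(\delta),\label{eq:R1}\\
\delta[\beta^Tw]J+J[\gamma w]\delta&=0\qquad\text{for all }w\in\CC^3,\label{eq:R2}\\
O\,\Xi_1&=\Xi_2\,O.\label{eq:R3}
\end{align}
Here, for some $\xi\in\CC^3$,
\[
\Xi_1=\begin{pmatrix}[\xi]&\cof(\beta)J\\-J^T\cof(\beta^T)&[m]\end{pmatrix},\qquad
\Xi_2=\begin{pmatrix}[\xi]&\cof(\gamma^T)J^T\\-J\cof(\gamma)&[m]\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
With $\check A=PA$, $\check B=PB$ and $\check C=PC$, the scalene relation reads
\begin{equation}
\check A_{23}\check B_{12}\check C_{23}=\check C_{12}\check B_{23}\check A_{12}.
\label{eq:braid}
\end{equation}
At $b=0$ it gives $\check A_{23}\check C_{23}=\check C_{12}\check A_{12}$, so both sides equal an operator $\Gamma$ on space $2$. Hence $C=(\Gamma\otimes1)C_0$, where $C_0=P\check A^{-1}$ is invertible and commutes with $\Gamma\otimes1$. If $\Gamma$ is zero or not scalar, then $C$ is block triangular in the auxiliary space, with diagonal blocks that are invertible or zero. This gives (T1).

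Otherwise rescale $A$ so that $\Gamma=1$, and write $\check A(b)\check C(b)=1+bk+o(b)$. After relabelling the spaces $(1,2,3)$ as $(1,a,2)$, the first order of \eqref{eq:braid} is Sutherland's equation in the form
\begin{equation}
C_{a2}^{-1}h_{12}C_{a2}+k_{a2}=C_{a1}(h_{12}+k_{a1})C_{a1}^{-1}.
\label{eq:suth}
\end{equation}
Adding $g_1-g_2$ to $h_{12}$, for a one-site operator $g$, is compensated by adding $C^{-1}(1\otimes g)C-1\otimes g$ to $k$. We may therefore take $h_{12}=\sum J_{\mu\nu}\sigma_1^\mu\sigma_2^\nu+m\cdot\sigma_1$.

Now insert \eqref{eq:Ad} into \eqref{eq:suth}. The terms $\sigma_1^\mu\sigma_2^\nu$ give \eqref{eq:R1}, and the terms $\sigma_a^\rho\sigma_1^\mu\sigma_2^\nu$ give \eqref{eq:R2}. The remaining terms are
\[
k_{a2}-\langle\cof(\beta)J\rangle_{a2}=C_{a1}(m\cdot\sigma_1+k_{a1})C_{a1}^{-1}-m\cdot\sigma_1-\langle\cof(\gamma^T)J^T\rangle_{a1}.
\]
Both sides must act on the auxiliary space alone, so they equal $\xi\cdot\sigma_a$ plus a scalar. Eliminating $k$ and applying \eqref{eq:iso} gives \eqref{eq:R3}.
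\end{proof}

\subsection{The dichotomy and its consequence}

\begin{theorem}
\label{thm:main}
For every regular $4\times4$ scalene triple, $H$ is standard or $\tau_C$ is elementary. In particular, if $H$ violates the Reshetikhin condition, then $\tau_C$ has one of the forms {\rm(T1)--(T3)}.
\end{theorem}

\begin{proof}
Appendix~\ref{app:cases} derives the first statement from \eqref{eq:R1}--\eqref{eq:R3}, according to the ranks of $\beta$ and $\delta$. The second follows from Proposition~\ref{prop:resh}.
\end{proof}

One Hamiltonian can come from many triples, whose transfer matrices need not commute. The next result bounds all of them at once.

\begin{theorem}
\label{thm:poly}
Let $H$ be non-standard and $L\ge5$. Let $\mathcal A_L$ be the algebra generated by the operators $\tau_C$ of all regular $4\times4$ triples with Hamiltonian $H$. Then
\[
\dim\mathcal A_L\le L\Big(\frac L2+1\Big)\binom{L+3}{3}^2=O(L^8).
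\]
\end{theorem}

\begin{proof}
In (T1) and (T2), $\tau_C$ is either a multiple of one product operator or a sum $\Pi_1+\Pi_2$ of products whose factors are linearly independent at every site. In the second case choose at each site an operator basis containing both factors. Then $[H,\Pi_i]$ is a combination of basis strings that differ from $\Pi_i$ on at most two sites. For $L\ge5$ no string does so for both $i$. Hence each $\Pi_i$ commutes with $H$. Similarly, if $\tau_C=g^{\otimes L}\cT$, then $g^{\otimes L}$ commutes with $H$.

An invertible product operator of period at most two that commutes with $H$ acts on the two sublattices by rotations $R_1,R_2$ satisfying
\begin{equation}
R_1m=R_2m=m,\qquad R_1JR_2^T=R_2JR_1^T=J .
\label{eq:prodsym}
\end{equation}
The remaining transfer matrices have the form (T3). By Lemma~\ref{lem:axis} in Appendix~\ref{app:axis}, they all involve the same line $\CC s$, and every solution of \eqref{eq:prodsym} preserves this line.

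Consider the span of the operators $\cT^kN_s^l\,\Pi$, where $\Pi$ runs over invertible products of period at most two that preserve $\CC s$. If no line occurs, omit $N_s$ and the restriction on $\Pi$. This span is an algebra, because $\Pi N_s\Pi^{-1}\parallel N_s$, and it contains $\mathcal A_L$.

It remains to count. We have $\cT^L=1$. The minimal polynomial of $N_s$ has degree at most $L/2+1$: for non-null $s$ it counts the even number of domain walls, and for null $s$ its power $\lfloor L/2\rfloor+1$ vanishes. Finally, $\Pi$ is a symmetric tensor on each sublattice, so these products span at most $\binom{L+3}3^2$ dimensions.
\end{proof}

The algebra $\mathcal A_L$ contains every Taylor coefficient of $\tau_C$ in any additional parameter. If $n$ commuting elements of $\mathcal A_L$ have linearly independent square-free products, then $n\le8\log_2L+O(1)$. If a fixed number $n$ of them obey no polynomial relation of degree below $cL$ for all large $L$, with $c>0$, then $n\le8$. Thus no extensive independent family exists. By contrast, the $XXX$ transfer matrices have simple spectrum on the highest-weight vectors \cite{MTV}, so they generate an algebra of exponential dimension.

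\section{A Hermitian triple with a two-site hidden charge}
\label{sec:example}

We now show that the form (T3) with $\theta\neq0$ occurs for Hamiltonians violating the Reshetikhin condition. In this section $m$ is a scalar. Define
\[
U=e^{b\,X\otimes Y}\,e^{b(\kappa X\otimes X+m\,1\otimes X)},\qquad \tilde U=e^{-b\,Y\otimes X},
\]
and
\begin{equation}
A=PU\,e^{-\theta X\otimes X}\,\tilde U,\qquad B=PU\tilde U,\qquad C=Pe^{\theta X\otimes X}.
\label{eq:triple}
\end{equation}

\begin{proposition}
For all $\theta,\kappa,m$, the matrices \eqref{eq:triple} form a regular scalene triple, with
\begin{equation}
H=\sum_j\big(X_jY_{j+1}-Y_jX_{j+1}+\kappa X_jX_{j+1}+mX_j\big),\qquad \tau_C=\cT\exp\Big(\theta\sum_jX_jX_{j+1}\Big).
\label{eq:DH}
\end{equation}
For $m\neq0$, $H$ violates the Reshetikhin condition.
\end{proposition}

\begin{proof}
Put $e=X_1X_2$, $e'=X_2X_3$ and $\Omega=\tilde U_{23}U_{12}$. Since $\tilde U_{12}$ commutes with $e'$ and $U_{23}$ commutes with $e$, the two sides of \eqref{eq:braid} are
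\[
U_{23}\,e^{-\theta e'}\Omega\,e^{\theta e'}\,\tilde U_{12}\qquad\text{and}\qquad U_{23}\,e^{\theta e}\,\Omega\,e^{-\theta e}\,\tilde U_{12}.
\]
Now $\Omega=e^{bY_2(X_1-X_3)}e^{b(\kappa X_1X_2+mX_2)}$ commutes with $e+e'=X_2(X_1+X_3)$, because $(X_1-X_3)(X_1+X_3)=0$. So the two sides agree. The Hamiltonian is read off from $B$, and $\tau_C$ follows from \eqref{eq:tauIsing} below.

In the notation of Sec.~\ref{sec:resh}, $H=\cE_1(J)+m\sum_jX_j$ with $J=\left(\begin{smallmatrix}\kappa&1\\-1&0\end{smallmatrix}\right)$. Condition \eqref{eq:resh} would give a conserved operator $Q=\cE_2(J\epsilon J)+\sum_jf_{j,j+1}$. For $\mu\in\{1,2\}$, let $p_\mu$ and $q_\mu$ be the coefficients of $\sigma^\mu\otimes Z$ and $Z\otimes\sigma^\mu$ in $f$. The coefficients of the strings $\sigma^\mu ZZ$, $ZZ\sigma^\nu$ and $XYY$ in $[H,Q]/2\ii$ are, respectively,
\[
\big(J\epsilon(mJe_2+p)\big)_\mu,\qquad \big((me_2^TJ-q^T)\epsilon J\big)_\nu,\qquad m-\kappa q_2-p_1 .
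\]
The first two vanish only if $p=q=-me_1$. The third then equals $2m\neq0$.
\end{proof}

For real $\kappa$ and $m$ the Hamiltonian is Hermitian, and the hidden charge counts domain walls along the $X$ axis. This conservation law is known for chiral magnets as soliton-number conservation \cite{KTK}. What is new here is the scalene triple that produces it.

\section{Discussion and outlook}
\label{sec:disc}

The results describe what $4\times4$ scalene triples can do beyond the ordinary YBE.
\begin{enumerate}
\item A single non-elementary $\tau_C$ forces the Hamiltonian to be standard, and hence to satisfy the Reshetikhin condition.
\item For any other Hamiltonian, the symmetries obtained are built from the shift, product operators of period at most two, and at most one Ising operator $N_s$. They span only polynomially many dimensions.
\item Both non-trivial mechanisms occur: the staggered symmetry in \cite{PMK}, and the Ising charge in \eqref{eq:DH}.
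\end{enumerate}

The theorems concern the symmetries that triples produce. They do not determine the full commutant of $H$, nor do they list all possible $B$. They also leave open larger auxiliary spaces, larger site dimensions, and intertwiners that are singular at the regular point. A search for scalene integrability beyond the YBE must use one of these three possibilities. The matrix product symmetries of non-integrable hard-rod deformed chains \cite{BPP} suggest that larger dimensions behave differently.

\appendix

\section{Solution of the reduced equations}
\label{app:cases}

We prove Theorem~\ref{thm:main} for invertible $C$ from \eqref{eq:R1}--\eqref{eq:R3}. We assume $J\ne0$, since otherwise $H$ is standard.

\subsection{Preliminaries}

Write $\CC^6=W\oplus V$ for the auxiliary and physical summands, and abbreviate $w_\beta=\beta^Tw$ and $w_\gamma=\gamma w$. The equations are invariant under $(O,J)\to(O^T,J^T)$, which we call \emph{transposition}. Conjugating $C$ in the auxiliary space conjugates $O$ by a rotation of $W$ and leaves $\tau_C$ unchanged. The lower right block of \eqref{eq:R3} is
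\begin{equation}
\delta[m]-[m]\delta+\gamma\cof(\beta)J+J\cof(\gamma)\beta=0 .
\label{eq:VV}
\end{equation}

Orthogonality gives $\beta^T\beta=1-\delta^T\delta$ and $\gamma\gamma^T=1-\delta\delta^T$. The map $O$ sends $\ker\beta\subset V$ onto $\ker\gamma^T$, acting there as $\delta$, and sends $\ker\gamma\subset W$ onto $\ker\beta^T$. Hence $\beta$ and $\gamma$ have the same rank $r$.

When $r=2$, let $u$ span $\ker\beta$ and put $v=\delta u\ne0$, so that $\delta^Tv=u$. Then $w_\beta$ ranges over $u^\perp$ and $w_\gamma$ over $v^\perp$. We will often use the following fact and its transpose.
\begin{itemize}
\item[(F)] Let $r\ge2$ and $x\ne0$. The vectors $w_\beta\times x$ span $x^\perp$, unless $r=2$ and $x\perp u$, in which case they span $\CC u$.
\end{itemize}

\begin{lemma}
\label{lem:easy}
\begin{enumerate}
\item[(i)] If $O$ preserves a plane in $W$ or a null line in $W$, then $\tau_C$ has the form {\rm(T1)} or {\rm(T2)}.
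\item[(ii)] If $J\parallel yy^T$ and $m\times y\parallel y$, then $H$ is standard.
\item[(iii)] If $r=2$, $u\parallel v$ is null and $Ju=J^Tu=0$, then $H$ is standard or $\tau_C$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the plane $w^\perp\subset W$ is preserved, then conjugation by $C$ rescales $w\cdot\sigma\otimes1$. So $C$ permutes the eigenspaces of this operator, and is block triangular or block antidiagonal in the auxiliary space. If a null line $\CC w$ is preserved, then so is the space of matrices $wz^T-zw^T$ with $z\in\CC^6$ and $z\perp w$. Under \eqref{eq:iso} this space is $w\cdot\sigma\otimes\operatorname{End}\CC^2$. Its common kernel $\ker(w\cdot\sigma)\otimes\CC^2$ is preserved by $C$, which is therefore block triangular.

(ii) If $m\times y=0$, then (S2) holds with $a=y$. Otherwise $m\cdot y=0$, and (S3) holds with $a=m$.

(iii) The rows of $\cof(\beta)$ and $\cof(\gamma^T)$ are multiples of $u^T$, so $\Xi_1=\Xi_2=[\xi]\oplus[m]$. Thus $\beta[m]=[\xi]\beta$, which forces $m\times u=\varphi u$. If $\varphi=0$, then (S3) holds. Otherwise let $\bar u$ be an eigenvector of $[m]$ with eigenvalue $-\varphi$, so that $u\cdot\bar u\ne0$. Then $w=\beta\bar u\neq0$ is a null eigenvector of $[\xi]$ with the same eigenvalue. The eigenspace spanned by $w$ and $\bar u$ is preserved by $O$, and so is the line $\CC u$. The vectors of that eigenspace orthogonal to $u$ form the line $\CC w$, so (i) applies.
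\end{proof}

\begin{lemma}
\label{lem:kernel}
Suppose $Ja=J^Ta=0$ and $\ker\delta\cap\ker\delta^T=\CC a$, with $a\neq0$. Let $E$ be a $3\times2$ matrix whose columns have cross product $a$, and write $\delta=E\delta_0E^T$ and $J=EJ_0E^T$. If $\delta_0\epsilon J_0\ne0$, then $m\parallel a$, so {\rm(S3)} holds.
\end{lemma}

\begin{proof}
Since $E^T[x]E=-(a\cdot x)\epsilon$, equation \eqref{eq:R2} becomes
\[
(w\cdot\beta a)\,\delta_0\epsilon J_0+(w\cdot\gamma^Ta)\,J_0\epsilon\delta_0=0 .
\]
The vectors $\beta a$ and $\gamma^Ta$ are nonzero because $O$ is invertible. So for some $\rho\ne0$,
\[
\gamma^Ta=-\rho\,\beta a,\qquad \delta_0\epsilon J_0=\rho\,J_0\epsilon\delta_0 .
\]
Put $K=\gamma\cof(\beta)$ and $K'=(\cof(\gamma)\beta)^T$. The first relation gives $K^Ta\parallel a$ and $K'^Ta\parallel a$. Applying \eqref{eq:VV} and its transpose to $a$ then yields $\delta(m\times a)=\delta^T(m\times a)=0$. Hence $m\times a=\varphi a$, and we must show that $\varphi=0$.

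The maps $[m],K,K'$ preserve $a^\perp$. Let $m_0,K_0,K_0'$ be their restrictions in the basis $E$, so that $\tr m_0=\varphi$. For all $x,y$,
\[
y^TK(a\times x)=\det(\gamma^Ty,\beta a,\beta x),\qquad y^TK'(a\times x)=\rho\det(\gamma^Tx,\beta a,\beta y).
\]
Thus $K'[a]=\rho(K[a])^T$. As $[a]=-E\epsilon E^T$, this says $K_0'=-\rho\adj K_0$. Equation \eqref{eq:VV} becomes
\begin{equation}
m_0\delta_0+\delta_0m_0^T=K_0J_0-\rho\,J_0(\adj K_0)^T .
\label{eq:star}
\end{equation}

If $\delta_0$ is invertible, put $\Lambda=J_0\delta_0^{-1}$. Then $\rho\,\delta_0^{-1}J_0=\epsilon \Lambda\epsilon^{-1}=(\adj \Lambda)^T$. Multiplying \eqref{eq:star} by $\delta_0^{-1}$ and taking the trace gives
\[
2\varphi=\tr(K_0\Lambda)-\tr\adj(\Lambda K_0)=0 .
\]

Otherwise $\delta_0=st^T$ with $s,t\in\CC^2$ independent. Then $t^T\epsilon J_0=\kappa_1t^T$ and $J_0\epsilon s=\kappa_2s$, with $\kappa_1=\rho\kappa_2\neq0$. Evaluating $t^T\epsilon J_0\epsilon s$ in both ways gives $\kappa_1=\kappa_2$, so $\rho=1$. The right side of \eqref{eq:star} is then $K_1J_0+J_0K_1^T$, where $K_1$ is the traceless part of $K_0$. For $2\times2$ matrices, the antisymmetric part of $MN+NM^T$ is $\tr M$ times that of $N$. Since $\delta_0$ is not symmetric, $\varphi=0$.
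\end{proof}

\subsection{The case $r\le1$}

If $r=0$, then $O$ preserves $W$ and hence some plane in $W$. If $r=1$ and $\ker\gamma=\ker\beta^T$, then $O$ preserves this plane. In both cases Lemma~\ref{lem:easy}(i) applies.

Otherwise let $x_1$ and $x_2$ span the images of $\beta^T$ and $\gamma$. Choosing $w$ in one of the two kernels but not the other, \eqref{eq:R2} gives $\delta[x_1]J=0$ and $J[x_2]\delta=0$. Now $\delta$ maps $x_1^\perp$ bijectively onto $x_2^\perp$, with inverse $\delta^T$. Therefore $J\parallel x_1x_2^T$, and $\cof(\delta)x_1$ is a nonzero multiple of $x_2$. Equation \eqref{eq:R1} then forces $x_1\parallel x_2$.

Since $\cof\beta=\cof\gamma=0$, equation \eqref{eq:R3} gives $\beta[m]=[\xi]\beta$. The rows of $\beta$ are multiples of $x_1^T$, so $m\times x_1\parallel x_1$, and Lemma~\ref{lem:easy}(ii) applies.

From now on $r\ge2$, and we distinguish cases by the rank of $\delta$.

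\subsection{$\delta$ of rank three}

By \eqref{eq:R1}, $\delta^T$ commutes with $J$.

\emph{$J=yz^T$ of rank one.} Equation \eqref{eq:R2} gives $\delta(w_\beta\times y)\parallel y$. By (F), $r=2$, $y\perp u$ and $v\parallel y$. By transposition $z\parallel u$. Since $\delta^Ty\parallel y$, we have $u\parallel v$, and this vector is null because $y\perp u$. Lemma~\ref{lem:easy}(iii) applies.

\emph{$J$ of rank two.} Let $p$ span $\ker J^T$ and put $x=\delta^Tp$. Multiplying \eqref{eq:R2} by $p^T$ gives $w_\beta\times x\parallel p$. By (F), $r=2$, $x\perp u$ and $p\parallel u$. Since $\delta$ commutes with $J^T$, it preserves $\CC p$, so $v\parallel u$. Hence $x\parallel u$ and $u$ is null. By transposition $Jv=0$, and Lemma~\ref{lem:easy}(iii) applies.

\emph{$J$ invertible.} Write \eqref{eq:R2} as
\[
J^{-1}\delta\,[w_\beta]=-[w_\gamma]\,\delta J^{-1}.
\]
Thus $w_\gamma=0$ exactly when $w_\beta=0$. Applying the equation to $w_\beta$ shows that $w_\gamma\parallel\delta J^{-1}w_\beta$. By linearity there are a scalar $\mu\ne0$ and a matrix $R$ with $\gamma=-R\beta^T$ and $\delta J^{-1}=\mu R$. Using $[Rx]R=\cof(R)[x]$ and $r\ge2$, we get $J^{-1}\delta=\mu\cof R$. Comparing determinants gives $\det R=1$, so
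\[
\delta=\mu RJ=\mu JR^{-T}.
\]
Hence $R\delta^T=\mu J^T$, and both $R\delta^T\delta R^T$ and $\delta\delta^T=\mu R\delta^TJ$ equal $\mu^2J^TJ$. The identity $1-\delta\delta^T=\gamma\gamma^T=R(1-\delta^T\delta)R^T$ now gives $RR^T=1$. Therefore $J$ commutes with $R$, and then with $J^T=R\delta^T/\mu$.

If $m=0$, we are done: $J$ is symmetric or commutes with its nonzero antisymmetric part, which is (S1) or (S2).

Let $m\neq0$ and put $d=\det\beta$. Then $\gamma\cof(\beta)=-dR$ and $\cof(\gamma)\beta=dR$. By \eqref{eq:VV}, $[m]$ commutes with $\delta$, and hence with $\delta^T$. In the lower right blocks of $\Xi_1=O^T\Xi_2O$ and $\Xi_2=O\Xi_1O^T$, the terms containing $J$ are antisymmetrizations of multiples of $\delta^T\delta$ and $\delta\delta^T$, so they vanish. What remains is
\[
\beta^T[\xi]\beta=[m]\beta^T\beta,\qquad \gamma[\xi]\gamma^T=[m]\gamma\gamma^T .
\]
With $\gamma=-R\beta^T$ this gives $(R[m]R^T-[m])\gamma\gamma^T=0$.

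If $\gamma\gamma^T$ has rank at least two, the antisymmetric factor vanishes. Then $[m]$ commutes with $R$ and $\delta$, hence with $J$, and (S2) holds. Otherwise $\ker\gamma=\ker\beta^T$ is a null line preserved by $O$, and Lemma~\ref{lem:easy}(i) applies.

\subsection{$\delta$ of rank two}

Let $q$ span $\ker\delta$ and $p$ span $\ker\delta^T$. Applying \eqref{eq:R2} to $q$ gives $w_\beta\times Jq\parallel q$. If $Jq\ne0$, then (F) gives $q\parallel u$, contradicting $\delta u\neq0$. So $Jq=0$, and likewise $J^Tp=0$. If $p\parallel q$, then Lemma~\ref{lem:kernel} applies, since $\delta_0$ is invertible.

Let $p$ and $q$ be independent and put $y=p\times q$. As $\cof\delta$ is a nonzero multiple of $pq^T$, equation \eqref{eq:R1} gives $Jp=\kappa p$ and $J^Tq=\kappa q$ for some $\kappa$.

\emph{$\kappa=0$.} Here $J\parallel yy^T$, and \eqref{eq:R2} gives $\delta(w_\beta\times y)\parallel y$ and $\delta^T(w_\gamma\times y)\parallel y$. If $r=2$ and $y$ is orthogonal to both $u$ and $v$, then (F) gives $u\parallel y$ and $v\parallel y$, and Lemma~\ref{lem:easy}(iii) applies.

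Otherwise $\delta$ or $\delta^T$ maps $y^\perp$ into $\CC y$, so $\delta=yp'^T+q'y^T$. The kernels of $\delta$ and $\delta^T$ are spanned by $y\times p'$ and $y\times q'$. Hence $p'$ and $q'$ are independent modulo $y$. Reducing both tensor factors of \eqref{eq:VV} modulo $y$ gives
\[
(m\times y)\otimes p'+q'\otimes(m\times y)\equiv0 .
\]
So $m\times y\parallel y$, and Lemma~\ref{lem:easy}(ii) applies.

\emph{$\kappa\ne0$.} Now $p$ and $q$ are null, so $p\cdot q\ne0$ and $y$ is not null. The vector $Jy$ is orthogonal to $p$ and $q$, so $Jy=\lambda y$. Thus $J$ and $[y]$ are both diagonal in the basis $p,q,y$. For (S2) it remains to show that $m\parallel y$.

Multiply \eqref{eq:R2} by $q^T$ on the left and $y$ on the right. With $z=\delta y\times q$ this gives
\[
\kappa\,\gamma^Tz=-\lambda\,\beta(y\times\delta^Tq).
\]
The image of $\delta^T$ is $q^\perp=\operatorname{span}(q,y)$, so $\gamma^Tz\parallel\beta q$. The vector $\beta q$ is null because $\delta q=0$. Also $y\cdot\delta^Tz=\delta y\cdot z=0$, so $\delta^Tz\parallel q$ is null. Hence
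\[
0=\gamma^Tz\cdot\gamma^Tz=z\cdot z=-(\delta y\cdot q)^2 .
\]
Since also $\delta y\perp p$, the vector $\delta y$ is a nonzero multiple of $y$, and $z$ is a nonzero multiple of $q$. Moreover $\gamma^Tq\ne0$, because $\gamma^Tq\cdot\gamma^Tp=q\cdot p$. So $\beta q\parallel\gamma^Tq$, and $\cof(\gamma)\beta q\parallel q$.

Applying \eqref{eq:VV} to $q$ now gives $\delta(m\times q)=0$. Thus $m\times q\parallel q$, that is, $m\cdot q=0$. By transposition $m\cdot p=0$, and so $m\parallel y$.

\subsection{$\delta$ of rank at most one}
\label{app:rankone}

If $\delta=0$, then $O$ exchanges $V$ and $W$, so $C=(g_1\otimes g_2)P$. After an auxiliary conjugation $C=(1\otimes g)P$, and $\tau_C=g^{\otimes L}\cT$.

Let $\delta=st^T\ne0$. If $r=2$, then $t\cdot u\ne0$ and $s\cdot v\neq0$. So \eqref{eq:R2} and (F) give
\begin{equation}
J^T(t^\perp)\subset\CC t,\qquad J(s^\perp)\subset\CC s .
\label{eq:Jshape}
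\end{equation}

\emph{$s$ and $t$ independent.} By \eqref{eq:Jshape}, $J=j_1st^T+j_2ts^T$. Put $a=s\times t$ and $E=(s,t)$. Then $\delta_0\epsilon J_0=-j_1\delta_0$, so Lemma~\ref{lem:kernel} applies if $j_1\ne0$.

If $j_1=0$, expand \eqref{eq:VV} in a basis $s,t,x$. The terms containing $J$ have no components along $sx^T$, $xt^T$ or $st^T$. So the same is true of $s(m\times t)^T+(m\times s)t^T$. This says that $[m]$ preserves $a^\perp$ and has trace zero there. Hence $m\times a=0$, and (S3) holds.

\emph{$\delta=\nu ss^T$ with $\nu\neq0$.} By \eqref{eq:Jshape}, $J=sp^T+qs^T$ for some $p,q$. We first put $O$ in normal form. The map $\beta$ is an isometric embedding on $s^\perp$, so by Witt's theorem it agrees there with an element of $O(3,\CC)$. After an auxiliary conjugation and possibly a change of sign of $O$, it is the identity on $s^\perp$. Then $\beta^T\beta=1-\delta^T\delta$ forces $\beta=\Delta:=1-\eta ss^T$ for some $\eta$.

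The matrix $\left(\begin{smallmatrix}\delta&\Delta\\-\Delta&\delta\end{smallmatrix}\right)$ lies in $SO(6,\CC)$ and agrees with $O$ on $V$. Therefore
\[
O=\begin{pmatrix}\delta G&\Delta\\-\Delta G&\delta\end{pmatrix},\qquad G\in SO(3,\CC).
\]
Put $d=\det\Delta$, $\Delta'=\cof\Delta=d+\eta ss^T$ and $c=s\cdot Gs$. Note that $\Delta's=s$. Equation \eqref{eq:R2} reduces to
\begin{equation}
G(q\times s)=-p\times s .
\label{eq:Gqs}
\end{equation}
Applying $O\Xi_1=\Xi_2O$ and $O^T\Xi_2=\Xi_1O^T$ to a vector $x\in s^\perp\subset V$ gives
\begin{align}
\xi\times x&=\nu c\,(p\cdot x)s+\Delta(m\times x),&
G\xi\times x&=-\nu c\,(q\cdot x)s+\Delta(m\times x),\label{eq:xi}\\
J\Delta'Gx&=(p\cdot x)\Delta Gs-\nu\det(s,m,x)s,&
J^T\Delta'G^Tx&=(q\cdot x)\Delta G^Ts+\nu\det(s,m,x)s.\label{eq:Jx}
\end{align}

\smallskip
\noindent(a) \emph{Suppose $Gs=\lambda s$.} Write $\hat s=s\cdot\sigma$. By \eqref{eq:Ad},
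\[
C(1\otimes\hat s)=(\hat s\otimes1)C,\qquad C(\hat s\otimes1)=\lambda(1\otimes\hat s)C .
\]
Let $g_0$ implement the rotation $G$. Then $P(1\otimes g_0^{-1})C$ commutes with $\hat s\otimes1$ and $1\otimes\hat s$. It is an invertible element of the commutative algebra they generate, hence an exponential. So it equals $(f_1\otimes f_2)e^{\theta\hat s\otimes\hat s}$, with $f_i\in\operatorname{span}(1,\hat s)$.

An auxiliary conjugation by $f_2$ brings $C$ to the form $(1\otimes g)Pe^{\theta\hat s\otimes\hat s}$, with $g\hat sg^{-1}=\lambda\hat s$. Moving all permutations to the left and using cyclicity of the auxiliary trace gives
\begin{equation}
\tau_C=g^{\otimes L}\tr_a\big(P_{aL}\cdots P_{a1}\,e^{\theta\hat s_a\hat s_1}\big)\prod_{j=1}^{L-1}e^{\theta\hat s_j\hat s_{j+1}}=g^{\otimes L}\,\cT\,e^{\theta N_s}.
\label{eq:tauIsing}
\end{equation}
This is (T3).

\smallskip
\noindent(b) \emph{Suppose $y=Gs$ is not parallel to $s$.} Put $y'=G^Ts$, $a=y\times s$ and $a'=y'\times s$, so that $Ga'=-a$. Modulo $s$, the first equation in \eqref{eq:Jx} reads $(y'\cdot x)q\equiv(p\cdot x)y$. Hence $q\equiv\zeta y$ and $p\equiv\zeta y'$ for some $\zeta$.

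If $\zeta\ne0$, then \eqref{eq:Gqs} gives $Ga=-a'$. So $a$ is orthogonal to $s$ and $y'$, whence $a'\parallel a$, and then $a'=\pm a$. If $\zeta=0$, then $J\parallel ss^T$, and adding the two equations \eqref{eq:Jx} gives $y+y'\parallel s$. So in this case $a'=-a$. In both cases $Ja=J^Ta=0$.

Let $a'=-a$. Then $Ga=a$ and $p+q\parallel s$. Subtracting the two equations \eqref{eq:xi} gives $G\xi=\xi$. The fixed vectors of $G\ne1$ form a line, so $\xi\parallel a$. Taking $x=a$ in \eqref{eq:Jx} gives $s\cdot(m\times a)=0$. Taking $x=a$ in \eqref{eq:xi} then gives $m\times a=0$, so (S3) holds.

Let $a'=a$. Then $Ga=-a$, and an element of $SO(3,\CC)$ with eigenvalue $-1$ is an involution. So $G=G^T$ and $y'=y$. Hence $J$ is symmetric, and we may take $p=q$. Subtracting the equations \eqref{eq:Jx} gives $\det(s,m,x)=0$ on $s^\perp$, that is, $m\times s=\varphi s$. Adding the equations \eqref{eq:xi} then gives $\xi+G\xi=2m$, so $Gm=m$ and $m\times y=\varphi y$. Thus $[m]$ has a two-dimensional eigenspace. This forces $m=0$, and (S1) holds.

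This exhausts all cases and proves Theorem~\ref{thm:main}.

\section{Uniqueness of the Ising axis}
\label{app:axis}

Call a line $\CC s$ \emph{active} for $H$ if it arises in case (a) of Appendix~\ref{app:rankone} for some triple with Hamiltonian $H$. For non-standard $H$, Appendix~\ref{app:cases} shows that every $\tau_C$ has the form (T1), (T2) or $g^{\otimes L}\cT$, or has the form (T3) with an active line.

\begin{lemma}
\label{lem:axis}
A non-standard Hamiltonian has at most one active line, and all rotations satisfying \eqref{eq:prodsym} preserve it.
\end{lemma}

\begin{proof}
Let $\CC s$ be active, with the notation of case (a), and put $k=m\times s$. We first show that $k\parallel s$. If $s$ is not null, then $\lambda=\pm1$ and $G$ commutes with $\Delta$. If $s$ is null, then $\Delta=1$ and $c=0$, and \eqref{eq:xi} gives $Gm=m$. In both cases \eqref{eq:VV} becomes
\begin{equation}
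\nu(sk^T+ks^T)=d\,(JG-GJ).
\label{eq:active}
\end{equation}
By \eqref{eq:Gqs}, $\lambda Gq\equiv-p$ modulo $s$. So \eqref{eq:active} gives
\[
\nu k\equiv-d\lambda(p+q),\qquad \nu k\equiv d\lambda^{-1}(p+q).
\]
Thus $k\parallel s$ unless $\lambda^2=-1$. In that case $s$ is null, and $Gm=m$ implies $m\cdot s=0$, so again $k\parallel s$. Write $m\times s=\varphi s$.

Suppose $\CC t$ is a second active line, with $m\times t=\varphi't$. Then \eqref{eq:Jshape} holds for this pair, so $J\in\operatorname{span}(st^T,ts^T)$. For $a=s\times t$ we have $m\times a=(\varphi+\varphi')a$. Since (S3) fails, we may assume $\varphi\ne0$. Then $s$ is null, so $G$ commutes with $[m]$ and preserves both lines. The right side of \eqref{eq:active} therefore lies in $\operatorname{span}(st^T,ts^T)$, while the left side is $2\nu\varphi\,ss^T\neq0$. This is a contradiction.

Finally, let $R_1,R_2$ satisfy \eqref{eq:prodsym}. If $m\ne0$, they commute with $[m]$ and so preserve its eigenline $\CC s$. If $m=0$, the failure of (S3) means that $J=sp^T+qs^T$ has rank two and that the images of $J$ and $J^T$ differ. These images meet in $\CC s$, and each $R_i$ preserves both of them.
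\end{proof}

\end{document}
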